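\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{assumption*}{Assumption $(R,\sigma)$}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\title{Computable Bounds for Strong Approximations:\\ A Short Proof and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Austern proved a Koml\'os--Major--Tusn\'ady (KMT) inequality for bounded i.i.d.\ random variables with computable thresholds of order $\log n\,\log(n/\alpha)$. We give a short proof of this inequality, in which a one-line formula replaces the Wasserstein bounds that enter their algorithm. The proof reduces every step of the construction to a sum of random signs, which is handled by integration by parts. The resulting thresholds depend only on the range $R$ of the variables. The same ingredients also remove the extra logarithm: the partial sums can be kept within $12R\log(6n/\alpha)$ of a Gaussian random walk with probability at least $1-\alpha$.
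\end{abstract}

\section{Introduction}\label{sec:intro}

A strong approximation places a random walk and a Gaussian walk on one probability space so that their whole paths stay close. Let $(S_k)$ be a centered random walk whose steps have an exponential moment. The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT1,KMT2} provides a Gaussian walk $(Z_k)$ with the same covariance such that, for $n\ge2$ and $\alpha\in(0,1)$,
\[
\PP\Big(\max_{k\le n}|S_k-Z_k|\ge K_1\log n-K_2\log\alpha\Big)\le\alpha .
\]
Here $K_1$ and $K_2$ depend on the law of the steps.

To use this inequality at a given sample size, one needs numerical values for the constants. Sakhanenko's theorem \cite{Sak} describes their dependence on the law up to an unspecified universal factor; see also \cite{WLR}. Chatterjee \cite{Cha} found a proof by Stein's method for the simple random walk, a case revisited by Krishnapur \cite{Kri}. Bhattacharjee and Goldstein \cite{BG} extended Chatterjee's proof to finitely supported steps with vanishing third moment. Explicit couplings for a single statistic, as opposed to a path, are given in \cite{AM,LA}.

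For arbitrary bounded steps, Ye and Austern \cite[Theorem 2.4 and Lemma 2.6]{YA} gave an algorithm that computes, from the range $R$ and the standard deviation $\sigma$, thresholds satisfying
\begin{equation}\label{eq:goal}
\PP\big(\exists k\le n:\ |S_k-Z_k|\ge\cD_k(\alpha)\big)\le\alpha,
\qquad
\max_{k\le n}\cD_k(\alpha)\le\kappa_R^\sigma\,L(L-\log\alpha),
\end{equation}
where $n=2^L$. The algorithm takes as inputs upper bounds on two Wasserstein-$p$ distances, and nearly all the work lies in producing these bounds. Their derivation follows Bonis \cite{Bon}. It combines an Ornstein--Uhlenbeck interpolation, an exchangeable pair, an infinite Hermite expansion, and moment inequalities for a two-sample $U$-statistic at each order of the expansion.

In this paper we prove \eqref{eq:goal} without these tools, for the same coupling and the same algorithm, with closed-form inputs and $\kappa_R^\sigma=15R$. There are three steps. First, if a sample is halved by pairing its elements and tossing one coin per pair, the difference between the halves is a weighted sum of random signs. Second, shrinking one randomly chosen term of such a sum by a uniform factor gives a variable with an explicit Stein kernel, and an integration by parts then bounds its distance to a Gaussian. Third, the endpoint $S_n$ needs no separate central limit theorem, because it is the midpoint of a walk twice as long. With one more page we obtain the rate of the KMT theorem itself, which was left open in \cite[Section 6]{YA}:
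\[
\PP\Big(\max_{k\le n}|S_k-Z_k|\ge12R\log\frac{6n}{\alpha}\Big)\le\alpha .
\]

Several ingredients come from earlier work. The dyadic scheme and random halving go back to \cite{KMT1} and \cite[Section 4]{KMT2}. Fang, Su, Wang and Wang \cite{FSWW} recently combined halving by random signs with the F\"ollmer process and a Hermite expansion to obtain fourth-moment strong approximations in $\mathbb R^d$. The shrunken sum is the zero-bias transform of Goldstein and Reinert \cite{GR}. For equal weights its Stein kernel is in \cite[Example 3]{Cha}, and a related zero-bias smoothing is used in \cite{BG}. The inequality that turns a kernel into a coupling is also Chatterjee's. What we add is the kernel for arbitrary weights, a direct proof of that inequality, the treatment of the endpoint, and the variance recursion that gives the optimal rate with an explicit constant.

\subsection{Outline of the paper}
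Section~\ref{sec:main} describes the coupling, states the guarantees and compares them with earlier ones. Section~\ref{sec:wass} states the Wasserstein bounds on which they rest, and Section~\ref{sec:disc} comments on the method. Appendices~\ref{app:prelim}--\ref{app:main} complete the proof of \eqref{eq:goal}. Appendix~\ref{app:opt} is needed only for the optimal rate.

\section{Main results}\label{sec:main}

\subsection{Assumptions and notations}

\begin{assumption*}
The variables $(Y_i)_{i\ge1}$ are i.i.d., take values in $[0,R]$, and have variance $\sigma^2>0$.
\end{assumption*}

This assumption is in force throughout. We write
\[
X_i:=Y_i-\E[Y_i],\qquad S_k:=\sum_{i\le k}X_i,\qquad W_k:=S_k-\frac knS_n,\qquad
\Sigma_n:=\big(\sigma^2\min\{i,j\}\big)_{i,j\le n},
\]
and $\cU(X_{1:m})$ for the multiset $\{X_1,\dots,X_m\}$. The standard normal distribution function is $\Phi$, and $\gamma_p$ is the $L^p$ norm of a standard normal variable. We construct couplings as joint laws. They can be realized on the space that carries $(Y_i)$ after adjoining an independent uniform variable.

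\begin{definition}[Wasserstein distances]
For a random variable $\xi$ and a law $\mu$, let $\cW_p(\xi,\mu)$ be the infimum of $\|\xi-\xi'\|_p$ over all couplings with $\xi'\sim\mu$. The same quantity, computed for the conditional law of $\xi$ given $\cU(X_{1:m})$, is denoted by $\cW_p(\xi,\mu\mid\cU(X_{1:m}))$.
\end{definition}

Beyond textbook probability, the proofs use two classical facts.
\begin{itemize}
\item[(Q)] Let $\xi$ be bounded, with distribution function $F$, and let $U$ be an independent uniform variable on $[0,1]$. The \emph{quantile transform} $G:=\Phi^{-1}\big((1-U)F(\xi-)+UF(\xi)\big)$ is standard normal, and $\|\xi-sG\|_p=\cW_p(\xi,\cN(0,s^2))$ for all $s\ge0$ and $p\ge1$ \cite[Section 2.2]{Vil}.
\item[(K)] If $(\varepsilon_i)$ are independent uniform signs, $(a_i)$ are real numbers and $p\ge2$, then $\|\sum_ia_i\varepsilon_i\|_p\le\gamma_p(\sum_ia_i^2)^{1/2}$. This is Khintchine's inequality with its best constant \cite{Haa}.
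\end{itemize}

\subsection{Inductive step and proof overview}\label{sec:construction}

Let $n=2^L$. For $0\le j\le L$, cut $\{1,\dots,n\}$ into consecutive \emph{blocks of level $j$}, each of length $2^j$, and let $I_j(k)$ be the one containing $k$. For a block $I$ of level $j\ge1$, let $D_I$ be the sum of the $X_i$ over its left half minus the sum over its right half. The averages over the two halves differ from the average over $I$ by $\pm D_I/2^j$. Summing these corrections over the levels and over the first $k$ indices gives the Haar expansion
\begin{equation}\label{eq:haar}
S_k=\frac knS_n+\sum_{j=1}^Lc_j(k)\,D_{I_j(k)},
\qquad c_j(k):=\operatorname{dist}(k/2^j,\mathbb Z)\in[0,\tfrac12].
\end{equation}
It therefore suffices to couple $S_n$ and the $D_I$ with independent Gaussians.

\begin{definition}[Halving rule]
A halving rule is a randomized procedure that splits a given multiset of even size into a left half and a right half and also returns a number $G$. For every multiset, the split must be uniformly distributed and $G$ must be standard normal. Equal values are treated as distinct items.
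\end{definition}

Write $D$ for the left sum minus the right sum. We use two rules.
\begin{itemize}
\item The \emph{quantile rule} draws a uniform split and returns the quantile transform of $D$ given the multiset. This is the rule of \cite{YA}.
\item The \emph{pairing rule} groups the items into pairs uniformly at random, and tosses a fair coin for each pair to decide which member goes left. It returns the quantile transform of $D$ given the pairs.
\end{itemize}

\begin{lemma}\label{lem:dyadic}
Fix a halving rule. Draw the multiset of an i.i.d.\ sample of size $n=2^L$ from the law of $X_1$, and let $G_\star$ be the quantile transform of its sum. Assign the multiset to the block $\{1,\dots,n\}$. From level $L$ down to level $1$, apply the rule with fresh randomness to the content of each block $I$, obtaining the contents of its halves and a number $G_I$. Set
\[
\tilde Z_k:=\sum_{j=1}^Lc_j(k)\,\sigma2^{j/2}G_{I_j(k)},\qquad Z_k:=\tilde Z_k+\frac kn\,\sigma\sqrt n\,G_\star .
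\]
Then the final arrangement $X_1,\dots,X_n$ is an i.i.d.\ sample, $(Z_k)_{k\le n}\sim\cN(0,\Sigma_n)$, and $\tilde Z_k=Z_k-\frac knZ_n$. Moreover, with $\cE_I:=D_I-\sigma|I|^{1/2}G_I$ and $\cE_\star:=S_n-Z_n$,
\begin{equation}\label{eq:error}
W_k-\tilde Z_k=\sum_{j=1}^Lc_j(k)\,\cE_{I_j(k)},\qquad S_k-Z_k=W_k-\tilde Z_k+\frac kn\,\cE_\star .
\end{equation}
\end{lemma}

\begin{proof}
Successive uniform splits put the multiset in uniformly random order, which yields an i.i.d.\ sample. Each $G_I$ is standard normal given everything drawn before the rule is applied to $I$. Hence $G_\star$ and the $G_I$ are independent standard normals. For an i.i.d.\ $\cN(0,\sigma^2)$ sample, the same is true of $S_n/(\sigma\sqrt n)$ and the $D_I/(\sigma|I|^{1/2})$, since the Haar basis is orthonormal. Thus \eqref{eq:haar}, applied to such a sample, identifies the law of $(Z_k)$. The remaining identities follow from \eqref{eq:haar} and $c_j(n)=0$.
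\end{proof}

It remains to bound the errors $\cE_I$ and $\cE_\star$. By (Q), the quantile rule minimizes all $L^p$ norms of $\cE_I$ at once, so any bound for the pairing rule applies to it as well. Under the pairing rule, $D$ is a sum of independent signs given the pairs. Such sums are treated in Section~\ref{sec:wass}.

\subsection{Algorithm and theoretical guarantees}\label{sec:algo}

For $p\ge2$ and $m$ a power of two (with $m\ge2$ in the first case), put
\[
w_p(m):=\Big\|\cW_p\Big(S_{m/2}-\tfrac12S_m,\ \cN\big(0,\tfrac{m\sigma^2}{4}\big)\ \Big|\ \cU(X_{1:m})\Big)\Big\|_p,
\qquad
w_p^\star(m):=\cW_p\big(S_m,\cN(0,m\sigma^2)\big).
\]
We call finite numbers $\omega_p(m)$ and $s_p(m)$ \emph{admissible inputs} if $\omega_p(m)\ge w_p(m)$ and $s_p(m)\ge w^\star_p(m)$ for all such $p$ and $m$. Theorem~\ref{thm:wass} shows that the following choice is admissible:
\begin{equation}\label{eq:inputs}
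\omega_p(m)=\frac{Rb_p}{2},\qquad s_p(m)=Rb_p,\qquad
b_p:=1+\gamma_p\Big(\sqrt{p-1}+\big(2\,\Gamma(1+p/2)\big)^{1/p}\Big).
\end{equation}
Algorithm~\ref{alg} restates Algorithms 1 and 2 of \cite{YA}, with their recursion in $k$ solved and their inputs left free. The split $\alpha_0$ is arbitrary; in \cite{YA} it is chosen to minimize $\max_k\cD_k(\alpha)$.

\begin{algorithm}[h]
\caption{Computing $(\Delta_k(\alpha_0))_{k\le n}$ and $(\cD_k(\alpha))_{k\le n}$}\label{alg}
\DontPrintSemicolon
\KwIn{$n=2^L$, levels $0<\alpha_0<\alpha<1$, inputs $\omega_p(\cdot)$ and $s_p(\cdot)$}
Find the largest $\nu\in(0,1]$ with $\beta_L\le\alpha_0$, where $\beta_0=0$ and $\beta_j=2\beta_{j-1}-\beta_{j-1}^2+\nu$\;
$\delta_j\gets\inf_{p\ge2}\omega_p(2^j)\,\nu^{-1/p}$ for $1\le j\le L$\;
$\delta^\star\gets\inf_{p\ge2}s_p(n)\,(\alpha-\alpha_0)^{-1/p}$\;
\Return{$\Delta_k(\alpha_0)=\sum_{j=1}^L2c_j(k)\delta_j$ and $\cD_k(\alpha)=\Delta_k(\alpha_0)+\frac kn\delta^\star$}
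\end{algorithm}

\begin{theorem}\label{thm:main}
Let $(Y_i)$ satisfy Assumption $(R,\sigma)$ and let $n=2^L$. There is a Gaussian vector $(Z_k)_{k\le n}\sim\cN(0,\Sigma_n)$ with the following property. For all $0<\alpha_0<\alpha<1$, the output of Algorithm~\ref{alg}, run with the inputs \eqref{eq:inputs} or with any other admissible inputs, satisfies
\[
\PP\big(\exists\,1\le k\le n:\ |S_k-Z_k|\ge\cD_k(\alpha)\big)\le\alpha .
\]
The Gaussian bridge $\tilde Z_k=Z_k-\frac knZ_n$ satisfies
\[
\PP\big(\exists\,1\le k<n:\ |W_k-\tilde Z_k|\ge\Delta_k(\alpha_0)\big)\le\alpha_0 .
\]
\end{theorem}
We prove this in Appendix~\ref{app:main}.

\subsection{Analysis of the rate}\label{sec:rate}

The second half of \eqref{eq:goal} holds with a constant that does not involve $\sigma$.

\begin{lemma}\label{lem:rate}
Let $L\ge1$ and $\ell:=\max\{2,\log(n/\alpha)\}$. Run Algorithm~\ref{alg} with the inputs \eqref{eq:inputs}. For $\alpha_0=(1-1/n)\alpha$, and hence also for an optimal split,
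\[
\max_{k\le n}\cD_k(\alpha)\le\Big(1+\frac L3\Big)\,e\,R\,b_\ell\le15R\,L(L-\log\alpha).
\]
\end{lemma}

This is also proved in Appendix~\ref{app:main}. The extra factor $L$ arises because the algorithm allows all $L$ errors in \eqref{eq:error} to be extreme simultaneously. Under the pairing rule their sum can be bounded directly, and the factor disappears.

\begin{theorem}\label{thm:opt}
Let $(Y_i)$ satisfy Assumption $(R,\sigma)$. For every $n\ge1$ there is a Gaussian vector $(Z_k)_{k\le n}\sim\cN(0,\Sigma_n)$ such that
\[
\E\exp\Big(\frac1{12R}\max_{k\le n}|S_k-Z_k|\Big)\le6n .
\]
In particular, $\PP\big(\max_{k\le n}|S_k-Z_k|\ge12R\log(6n/\alpha)\big)\le\alpha$ for all $\alpha\in(0,1)$.
\end{theorem}
The proof is in Appendix~\ref{app:opt}.

\begin{remark}
The thresholds given by \eqref{eq:inputs} and by Theorem~\ref{thm:opt} are free of $\sigma$. They therefore apply unchanged when the variance is unknown, a case handled in \cite[Section 3]{YA} through a confidence sequence for $\sigma$.
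\end{remark}

\subsection{Comparison to existing results}

Theorem~\ref{thm:main} and Lemma~\ref{lem:rate} give the guarantee and the rate of \cite[Theorem 2.4 and Lemma 2.6]{YA} under the same hypotheses. The constant $\kappa_R^\sigma$ obtained there contains a factor $e^{R^2/(2\sigma^2)}$, whereas here it is $15R$. Theorem~\ref{thm:opt} improves the order of the bound by a factor $\log n$.

The numerical inputs differ from those of \cite{YA}. We do not rederive their particular formulas, and we do not claim that \eqref{eq:inputs} is smaller for every value of the parameters. To indicate the sizes, for large blocks the smoothing term and the first even Hermite term of their midpoint bound together contribute about $R(\gamma_p\|G^3-3G\|_p/3)^{1/2}$ or more, where $G\sim\cN(0,1)$. This is about $0.90R$ at $p=2$ and $0.48Rp$ for large $p$. The corresponding values of $Rb_p/2$ are $1.71R$ and $0.43Rp$. Theorem~\ref{thm:main} holds even with the exact distances as inputs, so it covers the thresholds produced by any valid formula, or by the minimum of several. On short blocks, for instance, one may use $\omega_p(m)=\frac12\gamma_p\sqrt m\,(\sigma+R/\sqrt2)$, which is admissible by pairing, (K) and the triangle inequality.

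Two other explicit bounds are worked out in \cite{YA}. The first is derived from \cite{CLB} and equals $R\big(60\log n+30\log(0.67/\alpha)\big)\log n$, which exceeds the threshold of Theorem~\ref{thm:opt} for all $n\ge3$. The second is derived from \cite{BG}. It has order $\log n$, but requires a finite support and a vanishing third moment.

\section{A Wasserstein-$p$ bound for random signs and for sampling without replacement}\label{sec:wass}

The only normal approximation we need is the following one.

\begin{lemma}\label{lem:signs}
Let $a_1,\dots,a_m\in[-1,1]$, let $(\varepsilon_i)$ be independent uniform signs, and set $D:=\sum_ia_i\varepsilon_i$ and $v:=\sum_ia_i^2$. Then for all $p\ge2$,
\[
\cW_p\big(D,\cN(0,v)\big)\le1+\gamma_p\sqrt{p-1}\le p .
\]
\end{lemma}

Pairing transfers this bound to half of a sample drawn without replacement, and doubling the length of the walk transfers it to the full sum.

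\begin{theorem}\label{thm:wass}
Let $(Y_i)$ satisfy Assumption $(R,\sigma)$. For all $p\ge2$ and $m\in\{1,2,4,\dots\}$,
\[
w_p(2m)\le\frac{Rb_p}2,\qquad w_p^\star(m)\le Rb_p,\qquad\text{and}\qquad b_p\le2p .
\]
\end{theorem}
Both results are proved in Appendix~\ref{app:wass}.

\section{Discussion}\label{sec:disc}

A discrete sum has no Stein kernel, so it must be smoothed. When Gaussian noise is used for this purpose, as in \cite{Bon,YA}, the effect of the noise has to be followed across all scales through a Hermite series. For random signs, the zero-bias transform moves the sum by at most one coefficient and produces a kernel in closed form. Pairing makes this special case sufficient, and it also removes the dependence created by sampling without replacement. Its only cost is a random variance, whose square root concentrates at scale $R$ whatever the value of $\sigma$.

The method has limits. The rearrangement in Lemma~\ref{lem:dyadic} needs identically distributed steps, and the integration by parts is one-dimensional. The constant $12$ has not been optimized, and for small $n$ the thresholds of Algorithm~\ref{alg} can be smaller than that of Theorem~\ref{thm:opt}.

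\begin{thebibliography}{99}
\bibitem{AM} M.~Austern and L.~Mackey. Efficient concentration with Gaussian approximation. arXiv:2208.09922, 2022.
\bibitem{BG} C.~Bhattacharjee and L.~Goldstein. On strong embeddings by Stein's method. \emph{Electron. J. Probab.}, 21(15):1--30, 2016.
\bibitem{Bon} T.~Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields}, 178:827--860, 2020.
\bibitem{CLB} N.~Castelle and F.~Laurent-Bonvalot. Strong approximations of bivariate uniform empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34:425--480, 1998.
\bibitem{Cha} S.~Chatterjee. A new approach to strong embeddings. \emph{Probab. Theory Related Fields}, 152:231--264, 2012.
\bibitem{FSWW} X.~Fang, Z.-Y.~Su, J.~Wang and X.~Wang. Sharp fourth-moment Wasserstein CLT bounds. arXiv:2610.35354, 2026.
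\bibitem{GR} L.~Goldstein and G.~Reinert. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.}, 7:935--952, 1997.
\bibitem{Haa} U.~Haagerup. The best constants in the Khintchine inequality. \emph{Studia Math.}, 70:231--283, 1981.
\bibitem{KMT1} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975.
\bibitem{KMT2} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~II. \emph{Z. Wahrsch. Verw. Gebiete}, 34:33--58, 1976.
\bibitem{Kri} M.~Krishnapur. One idea and two proofs of the KMT theorems. arXiv:2008.03287, 2020.
\bibitem{LA} S.~Laha and M.~Austern. A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities. arXiv:2612.04286, 2026.
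\bibitem{LNP} M.~Ledoux, I.~Nourdin and G.~Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.}, 25:256--306, 2015.
\bibitem{Oka} M.~Okamoto. Some inequalities relating to the partial sum of binomial probabilities. \emph{Ann. Inst. Statist. Math.}, 10:29--35, 1959.
\bibitem{Sak} A.~I.~Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat. (Novosibirsk)}, 3:4--49, 1984.
\bibitem{Vil} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
\bibitem{WLR} I.~Waudby-Smith, M.~Larsson and A.~Ramdas. Nonasymptotic and distribution-uniform Koml\'os--Major--Tusn\'ady approximation. Preprint, 2025.
\bibitem{YA} H.~Ye and M.~Austern. Computable bounds for strong approximations with applications. arXiv:2508.03833, 2025.
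\end{thebibliography}

\appendix

\section{Preliminary lemmas}\label{app:prelim}

For even $p$, the inequality in the first lemma appears in \cite{Cha}, where the coupling is built by a fixed-point theorem. A related bound is \cite[Proposition 3.4]{LNP}. We verify it directly for the monotone coupling.

\begin{lemma}\label{lem:kernel}
Let $\xi$ be centered, with a density $q$ that is a step function with finitely many steps, positive on $(-r,r)$ and zero elsewhere. Define its Stein kernel by $\tau(x):=q(x)^{-1}\int_x^ryq(y)\,dy\ge0$. Then for all $v>0$ and $p\ge2$,
\[
\cW_p\big(\xi,\cN(0,v)\big)\le\sqrt{p-1}\,\big\|\sqrt{\tau(\xi)}-\sqrt v\big\|_p .
\]
\end{lemma}

\begin{proof}
On $(-r,r)$ let $g(x):=\sqrt v\,\Phi^{-1}(\PP(\xi\le x))$ and $\rho(x):=x-g(x)$. Then $g(\xi)\sim\cN(0,v)$, and $g$ is continuous and piecewise $C^1$ with $g'>0$. If $\varphi_v$ is the $\cN(0,v)$ density, then $q=\varphi_v(g)g'$, so $\int_x^rgq=v\varphi_v(g(x))=vq(x)/g'(x)$. Hence, away from the jumps of $q$,
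\[
\Psi(x):=\int_x^r\rho q=\Big(\tau(x)-\frac v{g'(x)}\Big)q(x).
\]
By the inequality of arithmetic and geometric means,
\[
\Psi\rho'=\Big(\tau+v-\tau g'-\frac v{g'}\Big)q\le(\sqrt\tau-\sqrt v)^2q .
\]
Now integrate $|\rho|^pq=-|\rho|^{p-2}\rho\,\Psi'$ by parts on $[-r+h,r-h]$ and let $h\downarrow0$. The boundary terms tend to zero: at both ends $\rho=O(\sqrt{\log(1/h)})$ and, since $\int\rho q=0$, also $\Psi=O(h\sqrt{\log(1/h)})$. Together with H\"older's inequality, this gives
\[
\|\rho(\xi)\|_p^p\le(p-1)\,\E\Big[|\rho(\xi)|^{p-2}\big(\sqrt{\tau(\xi)}-\sqrt v\big)^2\Big]
\le(p-1)\,\|\rho(\xi)\|_p^{p-2}\,\big\|\sqrt{\tau(\xi)}-\sqrt v\big\|_p^2 .
\]
Since $\|\rho(\xi)\|_p<\infty$, the claim follows.
\end{proof}

The second lemma is Chernoff's bound on the square-root scale. For binomial variables it is due to Okamoto \cite{Oka}.

\begin{lemma}\label{lem:sqrt}
Let $V$ be a finite sum of independent $[0,1]$-valued variables, with $v:=\E[V]>0$. Then $\PP(|\sqrt V-\sqrt v|>t)\le2e^{-t^2}$ for all $t>0$. Consequently,
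\[
\E|\sqrt V-\sqrt v|^p\le2\,\Gamma(1+p/2)\quad(p>0),\qquad \E\,e^{(\sqrt V-\sqrt v)^2/2}\le3 .
\]
\end{lemma}

\begin{proof}
For $\theta<1$, convexity gives $\E e^{\theta V}\le e^{v(e^\theta-1)}\le e^{v\theta/(1-\theta)}$. Given $u>0$, take $\theta=1-\sqrt v/u$, which has the sign of $u-\sqrt v$. By Markov's inequality,
\[
\PP(\theta V\ge\theta u^2)\le e^{v\theta/(1-\theta)-\theta u^2}=e^{-(u-\sqrt v)^2}.
\]
Apply this with $u=\sqrt v\pm t$; the lower tail is empty if $t\ge\sqrt v$. The two consequences follow by integrating the tail bound.
\end{proof}

\section{Proofs of results in Section~\ref{sec:wass}}\label{app:wass}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We may assume $v>0$. Let $J$ be an index with $\PP(J=i)=a_i^2/v$ and let $U$ be uniform on $[0,1]$, with $J$, $U$ and the signs independent. Put
\[
\eta:=a_J\varepsilon_J,\qquad D':=D-\eta,\qquad D^*:=D'+U\eta,\qquad Q:=UD'+\frac{1+U^2}2\,\eta .
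\]
Then $D^*$ is centered and $|D-D^*|\le1$. Given $J$, the variable $U\eta$ is uniform on $[-|a_J|,|a_J|]$ and independent of $D'$. Writing $D_i:=D-a_i\varepsilon_i$, we therefore have, for every $f\in C^1(\mathbb R)$,
\begin{equation}\label{eq:zero}
\E[Df(D)]=\sum_i\frac{a_i}2\,\E\big[f(D_i+a_i)-f(D_i-a_i)\big]=v\,\E[f'(D^*)].
\end{equation}
Next, integrate the derivative of $u\mapsto\big(uD'+\frac{1+u^2}2\eta\big)f(D'+u\eta)$ over $[0,1]$ and take expectations:
\[
\E[Df(D)]-\tfrac12\E[\eta f(D')]=\E\big[D^*f(D^*)+\eta Qf'(D^*)\big].
\]
Since $\E[\eta f(D')]=0$, comparison with \eqref{eq:zero} yields
\begin{equation}\label{eq:kernel}
\E[D^*f(D^*)]=\E\big[(v-\eta Q)f'(D^*)\big].
\end{equation}

For a bounded centered $\xi$, Fubini's theorem gives $\E[\xi f(\xi)]=\int f'(x)\,\E[\xi\mathbf 1_{\xi>x}]\,dx$. Thus \eqref{eq:zero} says that $D^*$ has density $\E[D\mathbf 1_{D>x}]/v$. This is a step function, positive for $|x|<r:=\sum_i|a_i|$ and zero for $|x|>r$, so Lemma~\ref{lem:kernel} applies to $D^*$. In the same way, \eqref{eq:kernel} says that its Stein kernel is $\tau(D^*)=v-\E[\eta Q\mid D^*]$.

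Given $(J,U)$, the variable $Q$ is a combination of the signs whose $i$-th coefficient is at most $|a_i|$ in absolute value. By Jensen's inequality, $|\eta|\le1$ and (K),
\[
\big\|\sqrt{\tau(D^*)}-\sqrt v\big\|_p\le\frac{\|\tau(D^*)-v\|_p}{\sqrt v}\le\frac{\|Q\|_p}{\sqrt v}\le\gamma_p .
\]
Lemma~\ref{lem:kernel} and $|D-D^*|\le1$ give the first inequality. For the second, a standard normal $G$ satisfies $\gamma_p^p=(p-1)\E|G|^{p-2}\le(p-1)\gamma_p^{p-2}$, so $\gamma_p\le\sqrt{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wass}]
By scaling, take $R=1$. Apply Lemma~\ref{lem:dyadic} with the pairing rule and $n=2m$, and consider the top block $I=\{1,\dots,2m\}$. The pairs are chosen independently of the values. Hence the gaps $a_1,\dots,a_m$ within the pairs are i.i.d., lie in $[0,1]$, and satisfy $\E[a_i^2]=2\sigma^2$. So $V_I:=\sum_ia_i^2$ has mean $\sigma^2|I|$. Decompose
\begin{equation}\label{eq:split}
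\cE_I=A_I+B_IG_I,\qquad A_I:=D_I-\sqrt{V_I}\,G_I,\qquad B_I:=\sqrt{V_I}-\sigma|I|^{1/2}.
\end{equation}
Given the pairs, $D_I=\sum_ia_i\varepsilon_i$ and $G_I$ is its quantile transform. In particular $G_I$ is independent of $B_I$. Bounding $A_I$ by Lemma~\ref{lem:signs} and (Q), and $B_I$ by Lemma~\ref{lem:sqrt}, we obtain
\[
\|\cE_I\|_p\le\|A_I\|_p+\gamma_p\|B_I\|_p\le b_p .
\]
Now $D_I/2=S_m-\frac12S_{2m}$, and $G_I$ is standard normal given $\cU(X_{1:2m})$. Therefore $w_p(2m)\le b_p/2$.

At $k=m$, identity \eqref{eq:error} reads $S_m-Z_m=\frac12\cE_I+\frac12\cE_\star$, and $\|\cE_\star\|_p=w^\star_p(2m)$ by (Q). Hence
\[
w_p^\star(m)\le\tfrac12b_p+\tfrac12w_p^\star(2m).
\]
Iterating gives $w_p^\star(m)\le b_p+2^{-i}w_p^\star(2^im)$ for every $i\ge1$. The last term tends to zero, because $w_p^\star(N)\le\|S_N\|_p+\sigma\gamma_p\sqrt N=o(N)$ by the law of large numbers and bounded convergence.

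Finally, $\Gamma(1+x)\le x^x$ for $x\ge1$, so $(2\Gamma(1+p/2))^{1/p}\le\sqrt p$. With $\gamma_p\le\sqrt{p-1}$ this gives $b_p\le2p$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Lemma~\ref{lem:rate}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inputs \eqref{eq:inputs} are admissible by Theorem~\ref{thm:wass}. What remains is the union bound of \cite{YA}. Apply Lemma~\ref{lem:dyadic} with the quantile rule. By (Q), a block $I$ of level $j\ge1$ satisfies $\|\cE_I\|_p=2w_p(2^j)\le2\omega_p(2^j)$ for all $p\ge2$. Call $I$ \emph{bad} if $|\cE_I|\ge2\delta_j$. Markov's inequality gives
\[
\PP(I\text{ is bad})\le\inf_{p\ge2}\big(\omega_p(2^j)/\delta_j\big)^p\le\nu .
\]
For the last step, use a minimizing sequence of exponents in the definition of $\delta_j$. Such a sequence is bounded, because $\cE_I$ is unbounded and so $\omega_p(2^j)\to\infty$ as $p\to\infty$. In the same way, $\PP(|\cE_\star|\ge\delta^\star)\le\alpha-\alpha_0$.

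Let $\pi_j$ be the probability that a given block of level $j$ is bad or contains a bad block, so that $\pi_0=0$. The two halves of a block hold independent i.i.d.\ samples and are processed with independent randomness. Hence $\pi_j\le\psi(\pi_{j-1})$, where $\psi(x):=\nu+1-(1-x)^2$, while $\beta_j=\psi(\beta_{j-1})$. The map $\psi$ is at most $1+\nu$ and sends $[1,1+\nu]$ into itself, so $\beta_L<1$ forces $\beta_j<1$ for all $j\le L$. As $\psi$ increases on $[0,1]$, induction gives $\pi_L\le\beta_L\le\alpha_0$.

If no block is bad, \eqref{eq:error} gives $|W_k-\tilde Z_k|<\Delta_k(\alpha_0)$ for $1\le k<n$, and $W_n=\tilde Z_n=0$. If also $|\cE_\star|<\delta^\star$, it gives $|S_k-Z_k|<\cD_k(\alpha)$ for $1\le k\le n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
The recursion gives $\beta_L\le(n-1)\nu$ for every $\nu$. With $\alpha_0=(1-1/n)\alpha$, the algorithm therefore selects $\nu\ge\alpha/n=\alpha-\alpha_0$. Taking $p=\ell$ shows that $2\delta_j$ and $\delta^\star$ are at most $eRb_\ell$.

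Next, $c_{j-1}(k)=\min\{2c_j(k),1-2c_j(k)\}$, with $c_0(k)=0$. Summing $c_{j-1}(k)+2c_j(k)\le1$ over $j$ gives $3\sum_{j=1}^Lc_j(k)\le L+c_L(k)$. Since $k/n+c_L(k)\le1$, we get $k/n+\sum_jc_j(k)\le1+L/3$, which proves the first inequality. The second follows from $1+L/3\le4L/3$, $b_\ell\le2\ell\le4(L-\log\alpha)$ and $16e/3<15$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

\begin{proof}
Take $R=1$, suppose first that $n=2^L$, and apply Lemma~\ref{lem:dyadic} with the pairing rule. We label the initial observations and draw all pairings and coins on the labels, independently of the values. Fix $k$, write $I_j=I_j(k)$ and $c_j=c_j(k)$, and let $A_j,B_j,G_j,V_j$ be the quantities in \eqref{eq:split} for the block $I_j$. By \eqref{eq:error},
\[
W_k-\tilde Z_k=M+M',\qquad M:=\sum_{j=1}^Lc_jA_j,\qquad M':=\sum_{j=1}^Lc_jB_jG_j .
\]
Let $\cF_j$ be generated by the initial observations, everything drawn at the levels above $j$, and the pairs of $I_j$. Thus $\cF_L\subset\dots\subset\cF_1$. Given $\cF_j$, the variable $B_j$ is known and $G_j$ is standard normal. Also $A_j$ is conditionally symmetric, since it is the error in the quantile coupling of two symmetric laws, and its conditional $L^p$ norm is at most $p$ by Lemma~\ref{lem:signs}.

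\medskip\noindent\emph{Step 1: bounding $M$.}
If $\|\xi\|_p\le p$ for all $p\ge2$, then
\begin{equation}\label{eq:cosh}
\E\cosh(\xi/3)\le1+\sum_{p=2,4,\dots}\frac{(p/3)^p}{p!}\le1+\frac29+\frac{32/243}{1-e^2/9}<2,
\end{equation}
because consecutive terms of the series have ratio at most $e^2/9$. As $c_j\le\frac12$, conditioning successively on $\cF_1,\dots,\cF_L$ gives $\E e^{\pm2M/3}\le2^L=n$.

\medskip\noindent\emph{Step 2: bounding the variances.}
Let $|\cdot|$ be the Euclidean norm on $\mathbb R^L$ and $B=(B_j)_{j\le L}$. We claim that
\begin{equation}\label{eq:chain}
\E e^{|B|^2/40}\le3^L .
\end{equation}
The function $h(x):=\E(x-X_1)^2$ takes values in $[\sigma^2,1]$ on the support of $X_1$. Write $B=\zeta+y$, where
\[
T_j:=\sum_{i\in I_{j-1}}h(X_i),\qquad\zeta_j:=\sqrt{V_j}-\sqrt{T_j},\qquad y_j:=\sqrt{T_j}-\sigma2^{j/2}.
\]

For $\zeta$ we move up the levels. Condition on all pairings and coins, which leaves the values i.i.d., and reveal the values in $I_0\subset I_1\subset\cdots$ in turn. Each pair of $I_j$ consists of one item of $I_{j-1}$ and one new item. Given the values in $I_{j-1}$, the variables $\zeta_1,\dots,\zeta_{j-1}$ are therefore known, and $V_j$ is a sum of independent $[0,1]$-valued variables with total mean $T_j$. Lemma~\ref{lem:sqrt}, applied $L$ times, gives $\E e^{|\zeta|^2/2}\le3^L$.

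For $y$ we move down. Put $\chi_L:=y_L$ and
\[
\chi_j:=y_j-\frac{y_{j+1}}{\sqrt2}=\sqrt{T_j}-\sqrt{T_{j+1}/2}\qquad(j<L).
\]
The variable $T_L$ is a sum of i.i.d.\ $[0,1]$-valued variables with total mean $\sigma^22^L$. For $j<L$, the block $I_{j-1}$ receives one member of each pair of $I_j$ by a fair coin. Given $\cF_j$, the variables $\chi_{j+1},\dots,\chi_L$ are therefore known, and $T_j$ is a sum of independent $[0,1]$-valued variables with total mean $T_{j+1}/2$. Lemma~\ref{lem:sqrt} again gives $\E e^{|\chi|^2/2}\le3^L$.

Finally $|y|\le|\chi|+|y|/\sqrt2$, so $|B|\le|\zeta|+(2+\sqrt2)|\chi|$. Since $x\mapsto e^{x^2/2}$ is convex and $2(3+\sqrt2)^2<40$, this proves \eqref{eq:chain}.

\medskip\noindent\emph{Step 3: bounding $M'$.}
For real $\lambda$, successive conditioning shows that $\exp\big(2\lambda M'-2\lambda^2\sum_jc_j^2B_j^2\big)$ has mean one. By the Cauchy--Schwarz inequality and $c_j\le\frac12$,
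\[
\E e^{\lambda M'}\le\Big(\E e^{2\lambda^2\sum_jc_j^2B_j^2}\Big)^{1/2}\le\Big(\E e^{\lambda^2|B|^2/2}\Big)^{1/2}.
\]
For $\lambda=\pm2/9$ we have $\lambda^2/2<1/40$, so \eqref{eq:chain} gives $\E e^{\pm2M'/9}\le3^{L/2}\le n$.

\medskip\noindent\emph{Step 4: conclusion.}
Since $\frac16(M+M')=\frac14\cdot\frac{2M}3+\frac34\cdot\frac{2M'}9$, convexity gives $\E e^{\pm(W_k-\tilde Z_k)/6}\le n$. Summing over $k$ and both signs,
\[
\E\exp\Big(\frac16\max_{k\le n}|W_k-\tilde Z_k|\Big)\le2n^2 .
\]
By Theorem~\ref{thm:wass}, $\|\cE_\star\|_p\le2p$ for all $p\ge2$, so \eqref{eq:cosh} gives $\E e^{|\cE_\star|/6}\le4$. By \eqref{eq:error} and the Cauchy--Schwarz inequality,
\[
\E\exp\Big(\frac1{12}\max_{k\le n}|S_k-Z_k|\Big)\le\sqrt{8n^2}\le3n .
\]
For general $n$, apply this to the power of two in $[n,2n)$ and keep the first $n$ coordinates. The tail bound follows from Markov's inequality.
\end{proof}

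\end{document}
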